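\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Ncal}{{\mathcal N}}

\begin{document}
\title[Eta invariants and kinetic Brownian motion]{Eta invariants and
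determinants for kinetic Brownian motion on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the eta invariant of a Dirac operator on any closed
odd-dimensional manifold is the large noise limit of an integral of half-spin
holonomy over closed kinetic Brownian paths. No counterterm is needed. This is
an analogue, for arbitrary metrics, of the formulas of Millson and
Moscovici--Stanton on locally symmetric spaces. We also show that the generator
has a canonical determinant. For large noise it converges, after a local
renormalization, to the zeta determinant of a Dirac or Laplace operator. For
small noise and Anosov metrics it converges on a half-plane to a dynamical
determinant. A formula for the Reidemeister torsion follows.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a closed Riemannian manifold, $n=\dim M\geq2$, and
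$\pi:SM\to M$ is its sphere bundle. A Hermitian bundle $E\to SM$ with a unitary
connection carries two natural operators: the covariant derivative $X$ along
the geodesic flow, and the nonnegative connection Laplacian $\Delta_V$ along the
fibers of $\pi$. We consider two choices of $E$, both built from a Hermitian
bundle $F\to M$ with a unitary connection.

\smallskip
\noindent\textbf{Case (D).} Here $n$ is odd and $F$ is a Dirac bundle which is
locally the spinor bundle twisted by a Hermitian bundle $W$ with unitary
connection. This includes the twisted spin Dirac operators and the odd signature
operator. We normalize Clifford multiplication by $\sigma(v)^*=\sigma(v)$ and
$\sigma(v)^2=|v|^2$, so that $D=-i\sum\sigma(e_j)\nabla_{e_j}$. Let
$E_{(x,v)}=\ker(\sigma(v)-1)\subset F_x$, with the connection projected from
$\pi^*F$, and put
\begin{equation}\label{eq:D}
P_\gamma=-nX+\gamma\Box,\qquad \Box=\Delta_V-\frac{n-1}{4},\qquad P_\infty=-iD.
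\end{equation}

\noindent\textbf{Case (L).} Here $E=\pi^*F$, $\Vcal$ is a smooth self-adjoint
endomorphism of $F$, and
\begin{equation}\label{eq:L}
P_\gamma=-\gamma X+\frac{\gamma^2}{n(n-1)}\Box+\Vcal,\qquad \Box=\Delta_V,
\qquad P_\infty=\nabla^*\nabla+\Vcal .
\end{equation}

In both cases $\gamma>0$, and $P_\gamma$ is a twisted generator of
\emph{kinetic Brownian motion}. The operator of Ren--Tao \cite{RT} is
\eqref{eq:L} with $F=\CC$ and $\Vcal=0$. In case (D) we set $\Vcal=0$.

A path of this process has to turn around before it can close up. As a result
$\tr e^{-tP_\gamma}=\Ocal(t^\infty)$ as $t\to0$ (Lemma \ref{lem:short}), and the
trace can be integrated against $dt/t$ without regularization. Recall from
\cite{APS} that $\eta(D)$ is the value at $z=0$ of the continuation of
$\eta(D,z)=\sum_{\lambda\neq0}\sgn(\lambda)|\lambda|^{-z}$, where $\lambda$ runs
over the eigenvalues of $D$. Our main theorem is the following.

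\begin{thm}\label{thm:eta}
In case \textup{(D)},
\begin{equation}\label{eq:eta}
\eta(D)=\lim_{\gamma\to\infty}\frac2\pi\int_0^\infty
\Im\tr e^{-tP_\gamma}\,\frac{dt}{t}.
\end{equation}
For each $\gamma>0$ the integral converges absolutely at $0$, and as an improper
integral at $\infty$. The operator $D$ may have a kernel.
\end{thm}

The right hand side is an integral over closed curves. Let $p_t$ be the
transition density of the scalar diffusion generated by $nX-\gamma\Delta_V$, and
let $\mathbb P^t_z$ be the law of its bridge from $z$ to $z$ in time $t$. Then
\[
\mu_{\gamma,t}=\int_{SM}p_t(z,z)\,\mathbb P_z^t\,dz
\]
is a finite positive measure on closed $C^1$ curves of length $nt$ in $M$. If
$\hol(c)$ denotes the inverse of parallel transport in $E$ around $c$, the
Feynman--Kac formula reads
\[
\tr e^{-tP_\gamma}=e^{(n-1)\gamma t/4}\int\tr\hol(c)\,d\mu_{\gamma,t}(c).
\]
For the untwisted Dirac operator of a $3$-manifold,
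$\hol(c)=e^{i\theta(c)/2}$. Here $\theta(c)$ is the holonomy angle of the normal
bundle of $c$, that is, its total torsion, lifted to $\RR/4\pi\ZZ$ by the spin
structure. So \eqref{eq:eta} becomes
\begin{equation}\label{eq:three}
\eta(D)=\lim_{\gamma\to\infty}\frac2\pi\int_0^\infty e^{\gamma t/2}
\left(\int\sin\frac{\theta(c)}2\,d\mu_{\gamma,t}(c)\right)\frac{dt}t .
\end{equation}

Millson \cite{Mi} expressed the eta invariant of the signature operator of a
hyperbolic manifold through the lengths and holonomies of its closed geodesics.
Moscovici--Stanton \cite{MS} extended this to Dirac operators on locally
symmetric spaces, and Bismut \cite{Bi} recovered their orbital integrals with the
hypoelliptic Laplacian. On a hyperbolic $3$-manifold, a closed geodesic enters
the formula for $\eta(D)$ with the same factor $\sin(\theta/2)$ as in
\eqref{eq:three}. All these results depend on the symmetric structure. Theorem
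\ref{thm:eta} holds for every metric and every twisting connection. The price is
that closed geodesics are replaced by their noisy versions, and that a limit is
taken.

The integral in \eqref{eq:eta} gives the phase of a determinant. For
$\Re s>\sup|\Vcal|$ define
\begin{equation}\label{eq:Z}
Z_\gamma(s)=\exp\left(-\int_0^\infty e^{-st}\tr e^{-tP_\gamma}\,\frac{dt}t\right).
\end{equation}
We write $\det(P_\infty+s)$ for the entire function which, for large $s>0$, equals
$\exp(-\partial_z\tr(P_\infty+s)^{-z}|_{z=0})$ with the principal branch of the
power.

\begin{thm}\label{thm:det}
In both cases $Z_\gamma$ extends to an entire function, whose zeros are the
eigenvalues of $-P_\gamma$ with their algebraic multiplicities. There are real
polynomials $p_0,\dots,p_n,p_*$ of degree at most $n$ such that
\begin{equation}\label{eq:det}
\exp\Big(-\sum_{m=0}^np_m(s)\gamma^m-p_*(s)\log\gamma\Big)Z_\gamma(s)
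\longrightarrow\det(P_\infty+s),\qquad\gamma\to\infty,
\end{equation}
locally uniformly in $s\in\CC$. Their coefficients are integrals over $M$ of
universal polynomials in the curvatures, in $\Vcal$, and in their covariant
derivatives. In case \textup{(L)} with $n$ odd, only the $p_m$ with $m$ odd occur.
\end{thm}

By Hurwitz's theorem, \eqref{eq:det} contains the convergence of spectra. For the
scalar operator that convergence is due to Ren--Tao \cite{RT}, following work of
Kolb--Weich--Wolf \cite{KWW} in constant curvature. In \cite{RT} it is asked what
kinetic Brownian motion has to do with Reidemeister torsion. Theorem
\ref{thm:det} at $s=0$ and the Cheeger--M\"uller theorem \cite{Ch,Mu} give one
answer.

\begin{cor}\label{cor:torsion}
Let $n$ be odd and let $W$ be an acyclic flat unitary bundle. Normalize its
Reidemeister torsion by $\log\tau(W)=\frac12\sum_p(-1)^{p+1}p\log\det\Delta_p$.
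Let $Z_{\gamma,p}$ be the function \eqref{eq:Z} in case \textup{(L)}, where
$F=\Lambda^pT^*M\otimes W$ and $\Vcal$ is the Weitzenb\"ock term of the Hodge
Laplacian $\Delta_p$. Then, as $\gamma\to\infty$,
\[
\frac12\sum_{p=0}^n(-1)^{p+1}p\log|Z_{\gamma,p}(0)|
=\rk W\,(a_n\gamma^n+a_{n-2}\gamma^{n-2}+\dots+a_1\gamma)+\log\tau(W)+o(1),
\]
where the $a_m$ are integrals of local invariants of $g$.
\end{cor}

Closed geodesics reappear when the noise is small. Suppose $\Vcal=0$. Then
$P_\gamma$ is a positive multiple of $Q_\epsilon=-X+\epsilon\Box$, with
$\epsilon$ proportional to $\gamma$. Let $\zeta_\epsilon$ be given by
\eqref{eq:Z} with $Q_\epsilon$ in place of $P_\gamma$. It is $Z_\gamma$ with the
variable $s$ rescaled.

\begin{thm}\label{thm:dyn}
Suppose the geodesic flow is Anosov. There is $s_*>0$ such that, locally
uniformly in $\Re s>s_*$,
\[
\zeta_\epsilon(s)\longrightarrow
\exp\Big(-\sum_c\frac{\tr\hol(c)}{m(c)\,|\det(1-\Pcal_c)|}\,e^{-s\ell(c)}\Big),
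\qquad\epsilon\to0.
\]
The sum is over oriented closed geodesics, with length $\ell(c)$, multiplicity
$m(c)$ and linearized Poincar\'e map $\Pcal_c$.
\end{thm}

Thus one family of entire functions joins a dynamical determinant to the
determinant of an elliptic operator. At the level of paths, the interpolation
between geodesic flow and Brownian motion was established by Li \cite{Li} and
Angst--Bailleul--Tardif \cite{ABT}. At the level of eigenvalues, the small noise
limit of the scalar operator was found by Drouot \cite{Dr}, after
Dyatlov--Zworski \cite{DZ15} had treated elliptic noise.

Several of the ideas used here have earlier sources. Bismut--Lebeau \cite{BL}
compare the torsion of the hypoelliptic Laplacian on $T^*M$ with the Ray--Singer
torsion. The reduction to the kernel of the fiber operator comes from their book
and from \cite{RT}. For ordinary Brownian loops on surfaces, where a cutoff at
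small times is needed, the link with determinants is developed in \cite{APPS}.
That random paths weighted by a spin factor should produce the Dirac propagator
is an idea from physics, worked out in flat space by Jacobson \cite{Ja}, Polyakov
\cite{Po} and Ambj\o rn--Durhuus--Jonsson \cite{ADJ}. In that language Theorem
\ref{thm:eta} is a form of the parity anomaly; compare \cite{CL}.

Our results do not give a formula for $\eta$ or $\tau$ in terms of closed
geodesics alone, as in Millson's theorem or Fried's \cite{Fr}. Indeed,
Becker--Lawton \cite{BeLa} show that Fried's identity in its uncorrected form can
fail in variable curvature. The following problem is left open.

\begin{que}
Can the operator \eqref{eq:D} be modified so that \eqref{eq:eta} holds for each
finite $\gamma$?
\end{que}

We now describe the proofs. Convergence of eigenvalues on bounded sets does not
control \eqref{eq:eta} or \eqref{eq:Z}, because eigenvalues of every size
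contribute. In Section \ref{sec:spec} we prove estimates which are uniform in
$\gamma$ and under rescaling of the metric. In Section \ref{sec:det} we deduce an
expansion of $\tr(P_\gamma+s)^{-N}$ as $s\to\infty$ which is uniform in
$1\leq\gamma\leq\infty$. This is Proposition \ref{prop:exp}, the central step, and
it gives Theorem \ref{thm:det}. The coefficients of the expansion are
complicated functions of $\gamma$ and $s$, but invariance theory shows that they
are real. This removes all counterterms from the phase, and leads to Theorem
\ref{thm:eta} in Section \ref{sec:eta}. Theorem \ref{thm:dyn} is proved in Section
\ref{sec:dyn} by counting fixed points of a stochastic flow.

\section{Convergence of the resolvent}\label{sec:spec}
To treat the two cases together, we write
\[
P_\gamma=\gamma^{q-1}(b\gamma\Box-aX)+\Vcal,\qquad
(q,a,b)=\begin{cases}(1,n,1)&\text{in case (D)},\\
(2,1,\frac1{n(n-1)})&\text{in case (L)}.\end{cases}
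\]
Thus $q$ is the order of $P_\infty$. The operator $X$ is anti-self-adjoint by
Liouville's theorem.

\subsection{The kernel of $\Box$}
Give the fibers of $SM$ total mass one. Define an isometry
$\iota:L^2(M;F)\to L^2(SM;E)$ by $\iota\psi=2^{-1/2}(1+\sigma(v))\psi$ in case (D)
and by $\iota\psi=\pi^*\psi$ in case (L). Put $\Pi=\iota\iota^*$ and
$\Pi^\perp=1-\Pi$.

\begin{lem}\label{lem:ground}
In both cases $\Box\iota=0$ and $\Box\geq\frac{n-1}2\Pi^\perp$. In case
\textup{(D)}, $n\iota^*X\iota=iD$. In case \textup{(L)},
\[
\Pi X\Pi=0,\qquad\Box X\iota=(n-1)X\iota,\qquad n\iota^*X^2\iota=-\nabla^*\nabla.
\]
\end{lem}
\begin{proof}
Case (L) follows from $X\iota\psi=\nabla_v\psi$,
$X^2\iota\psi=\nabla^2_{v,v}\psi$ and $\int v_iv_j\,dv=\delta_{ij}/n$. In case (D),
\[
\iota^*X\iota\psi=\int(1+\sigma(v))\nabla_v\psi\,dv
=\frac1n\sum_j\sigma(e_j)\nabla_{e_j}\psi .
\]
A section of $E$ over $S_xM$ is a map $u:S_xM\to F_x$ with $\sigma(v)u=u$. For a
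tangent vector $e$ to the sphere, the component of $\partial_eu$ orthogonal to $E$
is $\frac12\sigma(e)u$. Hence $|\partial u|^2=|\nabla u|^2+\frac{n-1}4|u|^2$. The
mean of $u$ is $2^{-1/2}\iota^*u$, so the Poincar\'e inequality on the sphere gives
\begin{align*}
(\Box u,u)&=\|\partial u\|^2-\tfrac{n-1}2\|u\|^2\\
&\geq(n-1)\big(\|u\|^2-\tfrac12\|\Pi u\|^2\big)-\tfrac{n-1}2\|u\|^2
=\tfrac{n-1}2\|\Pi^\perp u\|^2 .
\end{align*}
Equality holds for $u=\iota\psi$, which is affine in $v$.
\end{proof}

\subsection{Rescaled operators}
Fix $x\in M$. Take normal coordinates $y$ at $x$, and trivialize $TM$ and $F$ by
parallel transport along rays. Then $E$ is the pullback of a fixed bundle over
$S^{n-1}$, and $\Box$ and $\iota$ do not depend on $y$. Outside a small ball we
deform the orthonormal frame to the coordinate frame, and we cut off $\Vcal$ and
the connection form of $F$ (of $W$ in case (D)). This gives geometric data on
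$\RR^n$ which agree with the original data near $0$, with all bounds uniform in
$x$.

After conjugation by $(\det g)^{1/4}$, the operator $X$ is anti-self-adjoint for
$dy\,dv$. It is the member $h=1$ of the family
\begin{equation}\label{eq:Xh}
X_h=\sum_jv_j\Big(\sum_ke_j^k(hy)\partial_{y_k}
+h\sum_\alpha\omega_j^\alpha(hy)L_\alpha\Big),\qquad|h|\leq1 .
\end{equation}
The $L_\alpha$ are fixed operators on $S^{n-1}$ which commute with $\Box$. They are
the infinitesimal rotations and the constant endomorphisms of $F_x$ (of $W_x$ in
case (D)). Set $\Vcal_h=h^2\Vcal(hy)$ and
\[
P_{h,\gamma}=\gamma^{q-1}(b\gamma\Box-aX_h)+\Vcal_h .
\]
This is the operator $P_\gamma$ of the rescaled data, so Lemma \ref{lem:ground}
applies to it. The substitution $y\mapsto ry$ gives the conjugacy
\begin{equation}\label{eq:scale}
P_{h,\gamma}\sim r^{-q}P_{rh,r\gamma}.
\end{equation}

\subsection{Uniform estimates}
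In the rest of this section $P$ is either $P_\gamma$ on $SM$ or $P_{h,\gamma}$ on
$\RR^n\times S^{n-1}$. In the second case we assume $|h|\leq h_0$, where
$h_0\leq 1$ is chosen so that $|\Vcal_h|\leq1/4$.

On $SM$ let $\Lambda^2$ be one plus the connection Laplacian of $E$ for the Sasaki
metric. It commutes with $\Box$, since $\Box$ is a parallel endomorphism of the
bundle over $M$ with fibers $C^\infty(S_xM;E)$. On $\RR^n\times S^{n-1}$ let
$\Lambda^2=1-\sum\partial_{y_k}^2+\Delta_V$. For $k,l\in\RR$ we use the norms
\[
\|u\|_k=\|Au\|_{L^2},\qquad A=\Lambda^k\ \text{ on }SM,\qquad
A=\Lambda^k(L^2+|y|^2)^{l/2}\ \text{ on }\RR^n\times S^{n-1},
\]
where $L=L(l)$ is large. We call these spaces $H^k$ and $H^{k,l}$, and usually
suppress $l$. Constants implied by $\lesssim$ may depend on $k$ and $l$, but not
on $x$, $h$ or $\gamma$.

We use one result on hypoellipticity, H\"ormander's inequality \cite[\S\S3--5]{Ho}.
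If vector fields $Y_0,\dots,Y_r$ and their brackets span the tangent space, then
locally a Sobolev norm of some positive order is bounded by $|||u|||+|||Y_0u|||'$.
Here $|||u|||=\|u\|+\sum_{j\geq1}\|Y_ju\|$, and $|||\cdot|||'$ is the dual norm.
The constant is uniform for families which are bounded in $C^\infty$ and span
uniformly; see also \cite[\S3]{BeLi}. In our setting the vertical fields $Y$ and
the brackets $[Y,X]$, $[Y',[Y,X]]$ span. Working componentwise and summing over a
partition of unity, we find $\delta\in(0,1/2]$ such that
\begin{equation}\label{eq:Hor}
\|\Lambda^{2\delta}u\|_{L^2}\lesssim\|(1+\Box)^{1/2}u\|_{L^2}
+\|(1+\Box)^{-1/2}Xu\|_{L^2}.
\end{equation}

\begin{lem}\label{lem:apriori}
For all $\gamma>0$ and all smooth $u$, Schwartz in the noncompact case,
\begin{align}
\gamma^q\|\Box^{1/2}u\|_k^2&\lesssim|(Pu,u)_k|+\|u\|_k^2,\label{eq:energy}\\
\|u\|_{k+\delta}&\lesssim(1+\gamma^{-1})(\|Pu\|_k+\|u\|_k).\label{eq:gain}
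\end{align}
\end{lem}
\begin{proof}
The operator $B=AXA^{-1}-X$ is bounded on $L^2$, because the principal symbols are
scalar. Since $A$ commutes with $\Box$, the function $\tilde u=Au$ satisfies
\begin{equation}\label{eq:pair}
\Re(Pu,u)_k=b\gamma^q\|\Box^{1/2}\tilde u\|^2
-a\gamma^{q-1}\Re(B\tilde u,\tilde u)+\Re(\Vcal u,u)_k .
\end{equation}
This proves \eqref{eq:energy} when $q=1$. When $q=2$ we have $\Pi B\Pi=0$, so
\begin{equation}\label{eq:absorb}
\gamma|(B\tilde u,\tilde u)|\leq2\gamma\|B\|\|\Pi^\perp\tilde u\|\|\tilde u\|
\leq\tfrac b2\gamma^2\|\Box^{1/2}\tilde u\|^2+C\|B\|^2\|\tilde u\|^2,
\end{equation}
and \eqref{eq:energy} follows again.

Let $\Ncal=\|Pu\|_k+\|u\|_k$. We apply \eqref{eq:Hor} to $\tilde u$, using
\eqref{eq:energy} and
\[
aX\tilde u=b\gamma\Box\tilde u-\gamma^{1-q}A(P-\Vcal)u-aB\tilde u .
\]
The result is $\|u\|_{k+2\delta}\lesssim(\gamma^{-1}+\gamma^{1-q/2})\Ncal$. This
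implies \eqref{eq:gain}, except when $q=1$ and $\gamma\geq1$. In that case write
$u=\iota\psi+w$ with $w=\Pi^\perp u$. We have
$\|w\|_{k+2\delta}\lesssim\gamma^{1/2}\Ncal$, and
$\|w\|_k\lesssim\gamma^{-1/2}\Ncal$ by \eqref{eq:energy}. Interpolation gives
$\|w\|_{k+\delta}\lesssim\Ncal$. By Lemma \ref{lem:ground},
\begin{equation}\label{eq:proj}
-iD\psi=\iota^*Pu+n\iota^*Xw .
\end{equation}
Since $D$ is elliptic, $\|\psi\|_{k+\delta}\lesssim\Ncal$ as well.
\end{proof}

\subsection{The limit of the resolvent}
Let $s_0=1+\sup|\Vcal|$ on $SM$, and $s_0=1$ on $\RR^n\times S^{n-1}$. Put
\[
R_\gamma=(P+s_0)^{-1},\qquad R_\infty=\iota(P_\infty+s_0)^{-1}\iota^*,\qquad
G=\Pi+\gamma^{q/2}\Pi^\perp ,
\]
where $P_\infty$ is formed from the same data as $P$.

\begin{prop}\label{prop:res}
For all $k,l\in\RR$ and $\gamma\geq1$,
\begin{gather}
\|R_\gamma\|_{k\to k+\delta}+\|GR_\gamma G\|_{k\to k}\lesssim1,\label{eq:Rbound}\\
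\|R_\gamma-R_\infty\|_{k\to k}\lesssim\gamma^{-q/2}.\label{eq:Rconv}
\end{gather}
For $\gamma\leq1$ we have $\|R_\gamma\|_{k\to k+\delta}\lesssim\gamma^{-C_k}$, with
an exponent independent of $l$.
\end{prop}
\begin{proof}
For $k=0$ the operator $B$ vanishes on $SM$, and has norm at most $|l|/L$ in the
noncompact case. If $L$ is large, \eqref{eq:pair} and \eqref{eq:absorb} therefore
give $\Re((P+s_0)u,u)_0\geq\frac12\|u\|_0^2$ for all $\gamma>0$. The adjoint $P^*$
is obtained by changing the sign of $X$, so it satisfies the same estimates.
Functions of $\Lambda$ and cutoffs in $y$ commute with $\Box$, so the usual
Friedrichs regularization applies. It shows that $P+s_0$ is invertible, and that
Lemma \ref{lem:apriori} holds whenever $u$ and $Pu$ lie in $H^{k,l}$. Iterating
\eqref{eq:gain} gives the bounds on $\|R_\gamma\|_{k\to k+\delta}$ for
$k=0,\delta,2\delta,\dots$. The remaining $k$ follow by duality and interpolation.

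Let $\gamma\geq1$. By \eqref{eq:energy}, $GR_\gamma$ is uniformly bounded. By
duality so is $R_\gamma G$. Now apply \eqref{eq:energy} to $u=R_\gamma Gf$. We get
$\|Gu\|_k^2\lesssim|(f,Gu)_k|+\|f\|_k^2$, which completes the proof of
\eqref{eq:Rbound}.

For \eqref{eq:Rconv}, let $\|f\|_k=1$ and write $R_\gamma f=\iota\psi+w$ as before.
Then $\|w\|_k\lesssim\gamma^{-q/2}$. It is enough to show that
\begin{equation}\label{eq:eff}
(P_\infty+s_0)\psi=\iota^*f+\Ocal(\gamma^{-q/2})\quad\text{in }H^{k-q},
\end{equation}
since $(P_\infty+s_0)^{-1}$ gains $q$ derivatives. In case (D) this is
\eqref{eq:proj}. In case (L), the $\Pi^\perp$ component of the equation gives
$b\Box(\gamma w)=X\iota\psi+\Ocal(\gamma^{-1})$ in $H^{k-1}$. By Lemma
\ref{lem:ground}, $\gamma w=nX\iota\psi+\Ocal(\gamma^{-1})$ in $H^{k-1}$. Inserting
this in the $\Pi$ component, $-\gamma\iota^*Xw+(\Vcal+s_0)\psi=\iota^*f$, we obtain
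\eqref{eq:eff}.
\end{proof}

We now fix an integer $N$ with
\begin{equation}\label{eq:N}
(N-n-1)\delta\geq3n+1,
\end{equation}
and larger than the exponent $C_n$ of Lemma \ref{lem:short} below. As
$\dim SM=2n-1$, a bounded operator $H^{-n}\to H^n$ has a bounded continuous kernel.
On $SM$ it is of trace class. Define
\[
T_\gamma(s)=\tr(P_\gamma+s)^{-N},\qquad 0<\gamma\leq\infty .
\]
Since $(P_\gamma+s)^{-1}=R_\gamma(1+(s-s_0)R_\gamma)^{-1}$, Proposition
\ref{prop:res} has the following consequence.

\begin{cor}\label{cor:spec}
As $\gamma\to\infty$, the eigenvalues of $P_\gamma$ converge on bounded sets to
those of $P_\infty$, with multiplicities. Moreover $T_\gamma\to T_\infty$ locally
uniformly on $\CC\setminus\Spec(-P_\infty)$.
\end{cor}

\section{Convergence of determinants}\label{sec:det}
This section is devoted to Theorem \ref{thm:det}. We first show that short loops
are rare, then expand $T_\gamma$, and finally integrate the expansion.

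\subsection{Short loops}
Let $Q=-X+\epsilon\Box+\Vcal$ on $SM$, or $Q=-X_h+\epsilon\Box+\Vcal_h$ with
$|h|\leq1$, where $\epsilon>0$ stays in a bounded set. After rescaling time and
$\Vcal$, this covers $Q_\epsilon$, the family $P_{h,1}$, and $P_\gamma$ for fixed
$\gamma$.

\begin{lem}\label{lem:short}
There is $t_0>0$ such that for $0<t\leq t_0$ and all $k,m\geq0$,
\begin{equation}\label{eq:short}
\|e^{-tQ}\|_{H^{-k}\to H^k}\lesssim(\epsilon t)^{-C_k},\qquad
|e^{-tQ}(z,z)|\lesssim_m(\epsilon t)^m .
\end{equation}
The exponent $C_k$ depends only on $k$ and $n$.
\end{lem}
\begin{proof}
The vertical fields and $\partial_t-X$ satisfy the bracket condition in the
variables $(t,z)$. Argue as in the first part of the proof of Lemma
\ref{lem:apriori}, with $\Lambda^2-\partial_t^2$ in place of $\Lambda^2$. For some
$\delta'>0$ and for $u$ supported in $0<t<2$, we obtain
\[
\|u\|_{k+\delta'}\lesssim\epsilon^{-1/2}\big(\|(\partial_t+Q)u\|_k+\|u\|_k\big).
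\]
Apply this repeatedly to $\chi_j(\tau/t)e^{-\tau Q}f$, where the $\chi_j$ are nested
cutoffs near $1$. It gives $\|e^{-tQ}\|_{L^2\to H^k}\lesssim(\epsilon t)^{-C}$. The
first bound follows by duality and the semigroup property.

By the Feynman--Kac formula, $|e^{-tQ}(z,z)|\lesssim p_t(z,z)$, where $p_t$ is now
the density of the scalar diffusion generated by $X-\epsilon\Delta_V$. Let
$z=(x,v)$. Let $f(z')$ be the component along $v$ of the normal coordinate of
$\pi(z')$ at $x$. As long as the diffusion started at $z$ stays in a fixed small
neighborhood of $z$, the function $f$ increases strictly along it. Along the
adjoint diffusion it decreases strictly. If $t_0$ is small, either process leaves
that neighborhood before time $t\leq t_0$ with probability
$\Ocal(e^{-c/(\epsilon t)})$. Splitting according to the sign of $f(z')$, we get
\[
p_t(z,z)=\int p_{t/2}(z,z')p_{t/2}(z',z)\,dz'
\lesssim e^{-c/(\epsilon t)}\sup p_{t/2}.
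\]
The first bound, for the trivial bundle, controls $\sup p_{t/2}$.
\end{proof}

Since $\|e^{-tP_\gamma}\|_{L^2\to L^2}\leq e^{t\sup|\Vcal|}$, the lemma shows that
\eqref{eq:Z} is well defined. By the choice of $N$, the integral
$\Gamma(N)(P_\gamma+r)^{-N}=\int_0^\infty t^{N-1}e^{-t(P_\gamma+r)}dt$ converges in
trace norm. Fubini's theorem gives
\begin{equation}\label{eq:logZ}
\log Z_\gamma(s)=-\int_s^\infty(r-s)^{N-1}T_\gamma(r)\,dr,\qquad s>\sup|\Vcal|,
\end{equation}
where $\log Z_\gamma$ means the exponent in \eqref{eq:Z}. By Lidskii's theorem,
\begin{equation}\label{eq:derZ}
\partial_s^N\log Z_\gamma(s)=(-1)^{N-1}(N-1)!\,T_\gamma(s)
=\sum_{\lambda\in\Spec P_\gamma}\partial_s^N\log(s+\lambda).
\end{equation}
Hence $Z_\gamma$ is entire and has the zeros stated in Theorem \ref{thm:det}.

\subsection{A uniform expansion of the trace}

\begin{prop}\label{prop:exp}
There are $s_1\geq s_0$ and bounded functions $B_0,\dots,B_n$ on $(0,\infty]$ such
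that
\begin{equation}\label{eq:exp}
T_\gamma(s)=\sum_{j=0}^ns^{\frac{n-j}q-N}B_j(\gamma s^{-1/q})+\Ocal(s^{-N-1/4}),
\end{equation}
uniformly for $s\geq s_1$ and $1\leq\gamma\leq\infty$. They have the following
properties.
\begin{enumerate}
\item $B_j(\kappa)=\Ocal(\kappa^\infty)$ as $\kappa\to0$, and
$B_j(\kappa)=B_j(\infty)+\Ocal(\kappa^{-1/(2n+2)})$ as $\kappa\to\infty$.
\item $B_j(\kappa)$ is the integral over $M$ of a universal polynomial in the
curvatures, in $\Vcal$, and in their covariant derivatives.
\item $B_j$ is real for even $j$, and zero for odd $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R_{h,\kappa}=(P_{h,\kappa}+1)^{-1}$ and define
\[
K_x(h,\kappa)=\int_{S^{n-1}}\tr R_{h,\kappa}^N(0,v;0,v)\,dv,\qquad|h|\leq h_0 .
\]

\emph{Step 1: localization.} We claim that for $1\leq\gamma<\infty$ and large
$s=h^{-q}$,
\begin{equation}\label{eq:loc}
T_\gamma(s)=h^{qN-n}\int_MK_x(h,\gamma h)\,dx+\Ocal(h^\infty),
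\end{equation}
uniformly in $\gamma$. Put $R=(P_\gamma+s)^{-1}$ and
$\tilde R=(P_{1,\gamma}+s)^{-1}$. By \eqref{eq:scale}, $\tilde R$ is a dilate of
$h^qR_{h,\gamma h}$. Let $\chi(y)$ be a cutoff which equals $1$ near $0$ and is
supported where the two sets of data agree. Then
\begin{equation}\label{eq:tele}
\chi\tilde R^N-R^N\chi=\sum_{j=1}^N(R^jG)\,\big(G^{-1}[P_\gamma,\chi]G^{-1}\big)\,
(G\tilde R^{N+1-j}).
\end{equation}
We apply this to a delta section at a point $(0,v)$ and estimate the three factors.

The commutator equals $-a\gamma^{q-1}d\chi(v)$, and $\Pi\,d\chi(v)\,\Pi=0$ in case
(L). So the middle factor is bounded on each $H^k$, uniformly in $\gamma$. It is
local in $y$ and supported where $d\chi\neq0$.

Iterating $R=R_\gamma-(s-s_0)R_\gamma R$ shows that $R$ satisfies
\eqref{eq:Rbound} with a loss of a power of $s$. So the first factor gains
$(j-1)\delta$ derivatives, with norm $\Ocal(h^{-C})$.

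By Proposition \ref{prop:res} and the inequality $\gamma h\geq h$, the last factor
gains $(N-j)\delta$ derivatives. Its norm is $\Ocal_l(h^{-C})$ in the rescaled spaces
of weight $l$, with $C$ independent of $l$. On the support of $d\chi$ the weight is
of size $h^{-l}$, and $l$ is arbitrary.

The total gain is $(N-1)\delta\geq2n$. So the kernel of \eqref{eq:tele} is
$\Ocal(h^\infty)$ at $(0,v;0,v)$, and \eqref{eq:loc} follows.

\emph{Step 2: derivatives in $h$.} We claim that
\begin{equation}\label{eq:dK}
|\partial_h^jK_x(h,\kappa)|\lesssim1+\kappa^{-C},\qquad0\leq j\leq n+1 .
\end{equation}
By the resolvent identity, $\partial_h^jR_{h,\kappa}^N$ is a sum of products of
$N+m$ resolvents and $m\leq j$ factors $\partial_h^iP_{h,\kappa}$. Each of the
latter stands between two resolvents. By \eqref{eq:Xh}, $\partial_h^iX_h$ is bounded
from $H^{k,l}$ to $H^{k-1,l-i}$. In case (L) it also satisfies
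$\Pi(\partial_h^iX_h)\Pi=0$.

Let $\kappa\geq1$ and form $G$ with $\kappa$. Then
$G^{-1}(\partial_h^iP_{h,\kappa})G^{-1}$ is uniformly bounded between the same
spaces. The neighboring resolvents absorb the factors $G$, by \eqref{eq:Rbound}. At
least $N-m$ resolvents remain, and each of them gains $\delta$ derivatives. By
\eqref{eq:N} the product is uniformly bounded from $H^{-n,j}$ to $H^{n,0}$, which
proves \eqref{eq:dK}. For $\kappa\leq1$ use the last statement of Proposition
\ref{prop:res} instead.

\emph{Step 3: small and large $\kappa$.} Let $|h|\leq\kappa\leq1$. By
\eqref{eq:scale},
\[
K_x(h,\kappa)=\frac{\kappa^n}{\Gamma(N)}\int_0^\infty t^{N-1}e^{-t}
\int_{S^{n-1}}\tr e^{-\kappa^qtP_{h/\kappa,1}}(0,v;0,v)\,dv\,dt .
\]
Lemma \ref{lem:short} and the $L^2$ bound on the semigroup show that the inner
integral is $\Ocal_m((\kappa^qt)^me^{t/4})$. For large $\kappa$ we use
\eqref{eq:Rbound} and \eqref{eq:Rconv}. Together these give
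\begin{equation}\label{eq:ends}
\begin{aligned}
K_x(h,\kappa)&=\Ocal(\kappa^\infty),&&|h|\leq\kappa\leq1,\\
K_x(h,\kappa)&=K_x(h,\infty)+\Ocal(\kappa^{-1/2}),&&\kappa\geq1 .
\end{aligned}
\end{equation}
By \eqref{eq:dK}, the limit $K_x(\cdot,\infty)$ has a Lipschitz $n$-th derivative.
Define
\[
b_j(x,\kappa)=\frac1{j!}\partial_h^jK_x(0,\kappa),\qquad
B_j(\kappa)=\int_Mb_j(x,\kappa)\,dx .
\]
For $j\leq n$ we have the elementary inequality
\[
|f^{(j)}(0)|\lesssim\rho^{-j}\sup_{[0,\rho]}|f|
+\rho^{n+1-j}\sup_{[0,\rho]}|f^{(n+1)}| .
\]
For small $\kappa$, apply it to $K_x(\cdot,\kappa)$ with $\rho$ a high power of
$\kappa$. For large $\kappa$, apply it to $K_x(\cdot,\kappa)-K_x(\cdot,\infty)$ with
$\rho=\kappa^{-1/(2n+2)}$. This proves (1), already for $b_j(x,\cdot)$.

The Taylor remainder $K_x-\sum_{j\leq n}h^jb_j$ is
$\Ocal(h^{n+1}(1+\kappa^{-C}))$. When $0<h\leq\kappa\leq1$ it is also
$\Ocal(\kappa^\infty)$. A weighted geometric mean of these bounds shows that it is
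$\Ocal(h^{n+1/2})$ for all $\kappa\geq h$. With \eqref{eq:loc} this proves
\eqref{eq:exp} for finite $\gamma$. The case $\gamma=\infty$ follows from Corollary
\ref{cor:spec}.

\emph{Step 4: invariance theory.} Give the curvatures and $\Vcal$ weight $2$, and
each covariant derivative weight $1$. At $h=0$, the operator
$\partial_h^iP_{h,\kappa}$ is a linear combination of fixed operators. The
coefficients are Taylor coefficients of the data in normal coordinates and radial
gauge, hence universal polynomials of weight $i$. Thus $b_j(x,\kappa)$ is a
universal polynomial of weight $j$. It does not depend on the oriented orthonormal
frame at $x$, nor on the unitary frame of the twisting bundle. This proves (2).

By \eqref{eq:Xh}, the reflection $y\mapsto-y$ conjugates $X_h$ to $-X_{-h}$, and so
$P_{h,\kappa}$ to $P_{-h,\kappa}^*$. Hence
$K_x(-h,\kappa)=\overline{K_x(h,\kappa)}$, and $b_j$ is real for even $j$. In case
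(L) the map $(y,v)\mapsto(-y,-v)$ conjugates $P_{h,\kappa}$ to $P_{-h,\kappa}$, so
$b_j=0$ for odd $j$.

In case (D) that map does not preserve $E$, and we argue differently. Let $j\leq n$
be odd. Reversing all vectors of the frame multiplies a polynomial of weight $j$ by
$(-1)^j=-1$. It also reverses the orientation, since $n$ is odd. Therefore
$b_j\,e^1\wedge\dots\wedge e^n$ is an $O(n)$-invariant $n$-form of weight $j$, built
from the metric and the connection of $W$. Gilkey's theorem
(\cite[Theorem II]{ABP}, \cite[Chapter 2]{Gi}) states that such a $p$-form vanishes
if its weight is less than $p$, and is a polynomial in the Pontryagin and Chern
forms if its weight equals $p$. These forms have even degree, while $p=n$ is odd.
So $b_j=0$, and (3) is proved.
\end{proof}

\subsection{Integration of the expansion}
\begin{proof}[Proof of Theorem \ref{thm:det}]
Fix $s\geq s_1$. We insert \eqref{eq:exp} in \eqref{eq:logZ} and in the identity
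\begin{equation}\label{eq:mellin}
\tr(P_\infty+s)^{-z}=\frac{\Gamma(N)}{\Gamma(N-z)\Gamma(z)}
\int_s^\infty(r-s)^{N-1-z}T_\infty(r)\,dr,\qquad n<\Re z<N,
\end{equation}
and compare the contributions to $-\log Z_\gamma(s)$ and to $-\log\det(P_\infty+s)$.

The remainder $\mathcal R_\gamma$ in \eqref{eq:exp} contributes
$\int_s^\infty(r-s)^{N-1}\mathcal R_\gamma(r)\,dr$, both for finite $\gamma$ and for
$\gamma=\infty$. These integrals converge as $\gamma\to\infty$, by Corollary
\ref{cor:spec} and dominated convergence.

Consider the $j$-th term, and let $\alpha=(n-j)/q$. Its contribution to
$-\log Z_\gamma(s)$ is $\sum_{l=0}^{N-1}\binom{N-1}l(-s)^lI_l$, where, with
$m=q(\alpha-l)\in\ZZ$,
\[
I_l=\int_s^\infty r^{\alpha-l-1}B_j(\gamma r^{-1/q})\,dr
=q\gamma^m\int_0^{\gamma s^{-1/q}}\kappa^{-m-1}B_j(\kappa)\,d\kappa .
\]
By Proposition \ref{prop:exp}, there are real integrals $c_{j,l}$ of local
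invariants, with $c_{j,l}=0$ for $m<0$, such that
\[
I_l=\begin{cases}
c_{j,l}\gamma^m+B_j(\infty)\dfrac{s^{\alpha-l}}{l-\alpha}+o(1),&m\neq0,\\[2mm]
c_{j,l}+B_j(\infty)(q\log\gamma-\log s)+o(1),&m=0 .
\end{cases}
\]
By \eqref{eq:mellin}, the contribution of the same term to $-\log\det(P_\infty+s)$ is
\begin{equation}\label{eq:zetaterm}
B_j(\infty)\,\partial_z\Big(s^{\alpha-z}
\frac{\Gamma(N)\Gamma(z-\alpha)}{\Gamma(N-\alpha)\Gamma(z)}\Big)\Big|_{z=0}.
\end{equation}
If $\alpha\notin\ZZ$, then \eqref{eq:zetaterm} is exactly the sum of the terms above
which are independent of $\gamma$, because
\[
\sum_{l=0}^{N-1}\binom{N-1}l\frac{(-1)^l}{l-\alpha}
=\frac{\Gamma(N)\Gamma(-\alpha)}{\Gamma(N-\alpha)} .
\]
If $\alpha\in\ZZ$, both expressions equal
$-B_j(\infty)\binom{N-1}\alpha(-s)^\alpha\log s$ plus a real local multiple of
$s^\alpha$. We put the difference into $p_0$. Altogether,
\begin{equation}\label{eq:diff}
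\log Z_\gamma(s)-\sum_{m=0}^np_m(s)\gamma^m-p_*(s)\log\gamma
-\log\det(P_\infty+s)\longrightarrow0,\qquad s\geq s_1 .
\end{equation}
In case (L) with $n$ odd, only even $j$ occur. Then $\alpha\notin\ZZ$ and every $m$
is odd.

The first equality in \eqref{eq:derZ} also holds for $\det(P_\infty+s)$ and
$T_\infty$. By Corollary \ref{cor:spec}, the $N$-th derivative of the left side of
\eqref{eq:diff} therefore tends to zero locally uniformly off $\Spec(-P_\infty)$.
Convergence at $N$ real points controls the constants of integration. So
\eqref{eq:det} holds locally uniformly off $\Spec(-P_\infty)$, and then on $\CC$ by
the maximum principle.
\end{proof}

\section{Convergence to the eta invariant}\label{sec:eta}
We now turn to Theorem \ref{thm:eta}, so we are in case (D). An eigenvalue of
$P_\gamma$ which tends to zero contributes its argument to \eqref{eq:eta}, however
small its modulus is. We first show that these arguments tend to zero.

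Choose $r_0>0$ such that $D$ has no eigenvalue with $0<|\lambda|\leq2r_0$. Call an
eigenvalue of $P_\gamma$ \emph{small} if $|\lambda|\leq r_0$. By Corollary
\ref{cor:spec}, for large $\gamma$ there are $\dim\ker D$ small eigenvalues, and they
tend to zero.

\begin{lem}\label{lem:small}
For large $\gamma$, every nonzero small eigenvalue satisfies
$\Re\lambda\gtrsim\gamma^{-1}$ and $|\Im\lambda|\lesssim\gamma^{-2}$.
\end{lem}
\begin{proof}
Let $u=\iota\psi+w$ be a unit eigenvector, with $w=\Pi^\perp u$. By \eqref{eq:gain},
$u$ is bounded in every $H^k$. The equation
\begin{equation}\label{eq:eig}
\gamma\Box w=nXu+\lambda u
\end{equation}
then gives $\|w\|_k\lesssim\gamma^{-1}$ and $\Re\lambda=\gamma\|\Box^{1/2}w\|^2$.

Both $\ker P_\gamma$ and $\ker P_\gamma^*$ equal $\mathcal K=\ker X\cap\ker\Box$.
Since $\lambda\neq0$, we have $u\perp\mathcal K$. Suppose that
$\gamma\|\Box^{1/2}w\|\to0$ along a sequence $\gamma\to\infty$. Then $Xu\to0$ in
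distributions, by \eqref{eq:eig}. A subsequence of $u$ converges in $C^\infty$ to a
unit vector which lies in $\mathcal K$ and is orthogonal to $\mathcal K$. This is
impossible, so $\Re\lambda\gtrsim\gamma^{-1}$.

Next pair the eigenvalue equation with $\iota\psi-w$. The cross terms
$(Xw,\iota\psi)-(X\iota\psi,w)$ add up to a real number, so
\[
(\|\psi\|^2-\|w\|^2)\Im\lambda=-(D\psi,\psi)+n\Im(Xw,w).
\]
Let $\psi'$ be the component of $\psi$ orthogonal to $\ker D$. By \eqref{eq:proj},
$(-iD-\lambda)\psi=n\iota^*Xw$, and hence
$\|\psi'\|_1\lesssim\|w\|_1\lesssim\gamma^{-1}$. As
$(D\psi,\psi)=(D\psi',\psi')$, the right hand side above is $\Ocal(\gamma^{-2})$. The
factor on the left tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Fix $\gamma$. The operators $e^{-tP_\gamma}$, $t>0$, are contractions of trace class.
So $P_\gamma$ has finitely many eigenvalues on the imaginary axis, and on the
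complementary spectral subspace the semigroup decays exponentially in trace norm.
For $t\geq1$, the function $\Im\tr e^{-tP_\gamma}$ is therefore a finite sum of terms
$\sin(\omega t)$ plus an exponentially small error. With Lemma \ref{lem:short}, this
shows that the integral in \eqref{eq:eta} converges as stated.

The function $\Im T_\gamma(r)$ is bounded for small $r>0$, since the eigenvalue zero
contributes a real term. Take imaginary parts in \eqref{eq:logZ} and let
$s\downarrow0$. By Abel's theorem,
\begin{equation}\label{eq:abel}
\int_0^\infty\Im\tr e^{-tP_\gamma}\,\frac{dt}t
=\int_0^\infty r^{N-1}\Im T_\gamma(r)\,dr .
\end{equation}

We now let $\gamma\to\infty$. All the $B_j$ in Proposition \ref{prop:exp} are real, so
\begin{equation}\label{eq:ImT}
|\Im T_\gamma(r)|\lesssim r^{-N-1/4},\qquad r\geq s_1,\quad1\leq\gamma\leq\infty .
\end{equation}
By Corollary \ref{cor:spec} and dominated convergence, we may pass to the limit in the
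integral over $r\geq r_0$.

For $r\leq r_0$, subtract from $T_\gamma(r)$ the terms $(r+\lambda)^{-N}$ of the small
eigenvalues. What is left is holomorphic on $|r|\leq r_0$. By the maximum principle
it converges uniformly there to $T_\infty(r)-r^{-N}\dim\ker D$. The eigenvalue zero
does not contribute to the imaginary part. By Lemma \ref{lem:small}, a nonzero small
eigenvalue contributes at most
\[
\int_0^\infty\frac{N|\Im\lambda|\,r^{N-1}}{(r+\Re\lambda)^{N+1}}\,dr
=\frac{|\Im\lambda|}{\Re\lambda}\lesssim\gamma^{-1}.
\]
Thus \eqref{eq:abel} tends to $\int_0^\infty r^{N-1}\Im T_\infty(r)\,dr$.

It remains to evaluate this integral. For real $\lambda\neq0$ and real $z$ we have
$\Im(-i\lambda)^{-z}=\sgn(\lambda)|\lambda|^{-z}\sin(\pi z/2)$. Integrating term by
term, we get for $n<z<N$
\[
\int_0^\infty r^{N-1-z}\Im T_\infty(r)\,dr
=\frac{\Gamma(N-z)\Gamma(z)}{\Gamma(N)}\sin\frac{\pi z}2\;\eta(D,z).
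\]
By \eqref{eq:ImT}, the left side is holomorphic for $-1/4<\Re z<N$. At $z=0$ the right
side equals $\frac\pi2\eta(D)$.
\end{proof}

\section{Convergence to the dynamical determinant}\label{sec:dyn}
For Theorem \ref{thm:dyn} we mollify the trace and bound the volume of almost periodic
points, as Dyatlov--Zworski \cite{DZ16} do for the deterministic flow. To do this with
noise, we parametrize the stochastic flow so that it is smooth in time.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $\varphi_t$ be the geodesic flow and $d=2n-1$. Consider the measures
\[
\nu_\epsilon=\tr e^{-tQ_\epsilon}\,dt,\qquad
\nu=\sum_c\frac{\ell(c)\tr\hol(c)}{m(c)|\det(1-\Pcal_c)|}\,\delta_{\ell(c)} .
\]
Take $t_0$ in Lemma \ref{lem:short} smaller than the length of every closed geodesic.
By that lemma, the interval $(0,t_0]$ contributes $\Ocal(\epsilon^\infty)$ to
$\log\zeta_\epsilon$. So it suffices to prove that
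\begin{enumerate}
\item[(a)] $|\nu_\epsilon|([t_0/2,T])\leq Ce^{CT}$ for all $T\geq1$, uniformly for small
$\epsilon$;
\item[(b)] $\nu_\epsilon(f)\to\nu(f)$ for every $f\in C_c((t_0/2,\infty))$.
\end{enumerate}

\emph{Step 1: the stochastic flow.} Write $\Delta_V=-\sum\nabla_{Y_j}^2$, where the
$Y_j$ are the fiberwise gradients of the coordinates of an isometric embedding of $TM$
in a trivial bundle. Let $\Phi(t,z)$ be the value at $\tau=1$ of the solution of
\[
dz_\tau=tX(z_\tau)\,d\tau+\sqrt{2\epsilon t}\sum_jY_j(z_\tau)\circ d\beta^j_\tau,
\qquad z_0=z,
\]
with independent Brownian motions $\beta^j$. Let $U(t,z):E_{\Phi(t,z)}\to E_z$ be the
inverse of parallel transport along the solution. Put $\mu=\Delta_V-\Box$, a constant.
By Brownian scaling,
\[
e^{-tQ_\epsilon}u(z)=e^{\epsilon\mu t}\,\EE\big[U(t,z)u(\Phi(t,z))\big].
\]
The pair $(\Phi,U)$ is almost surely smooth in $(t,z)$ for $t>0$. For $\epsilon=0$ it is
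the geodesic flow with its inverse parallel transport. Let $\Theta_T$ be the $C^2$
distance between these two pairs on $[t_0/4,T+1]\times SM$. The standard moment
estimates for flows depending on parameters \cite[Chapter 4]{Ku} give
\begin{equation}\label{eq:moments}
\EE\,\Theta_T^p\leq C_p\,\epsilon^{p/2}e^{C_pT},\qquad p\geq2 .
\end{equation}

\emph{Step 2: mollification.} By Lemma \ref{lem:short} and contractivity, for
$t\geq t_0/2$ the kernel of $e^{-tQ_\epsilon}$ has $C^1$ norm $\Ocal(\epsilon^{-C_0})$,
for some $C_0>0$. Let $\rho=\epsilon^{C_0+1}$. Let $J$ be the operator with kernel
$\rho^{-d}\chi(\operatorname{dist}(z',z)/\rho)$ times parallel transport from $z$ to
$z'$, where $\chi(|\cdot|)$ is a smooth probability density supported in the unit ball of
$\RR^d$. Then
\begin{equation}\label{eq:moll}
\tr e^{-tQ_\epsilon}=e^{\epsilon\mu t}\,\EE\int_{SM}
\tr\big(U(t,z)J(\Phi(t,z),z)\big)\,dz+\Ocal(\epsilon).
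\end{equation}
Let $T_\epsilon=c_0\log(1/\epsilon)$, and let $\Omega$ be the event
$\Theta_{T_\epsilon}\leq\epsilon^{1/4}$. In \eqref{eq:moments} choose first $p$ large and
then $c_0$ small. Then the complement of $\Omega$ has probability
$\Ocal(\epsilon\rho^d)$, so for $t\leq T_\epsilon$ we may restrict the expectation in
\eqref{eq:moll} to $\Omega$. For $T\geq T_\epsilon$, (a) follows at once from
$\epsilon^{-C_0}\leq e^{C_0T/c_0}$. From now on $T\leq T_\epsilon$ and we work on
$\Omega$.

\emph{Step 3: fixed points.} Suppose that $t_0/2\leq t\leq T$ and that the integrand in
\eqref{eq:moll} is nonzero. Then
$\operatorname{dist}(\varphi_tz,z)\lesssim\epsilon^{1/4}$. By the Anosov closing lemma,
$(t,z)$ lies within $\Ocal(\epsilon^{1/4})$ of a point $(\ell,z_0)$ with
$\varphi_\ell z_0=z_0$.

Work in a chart at $z_0$, and let $\vartheta$ be the linear function given by the contact
form at $z_0$. Consider
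\[
\Psi(t,z)=(\Phi(t,z)-z,\vartheta(z))\in\RR^d\times\RR .
\]
For the deterministic flow, the differential of this map at $(\ell,z_0)$ is
\[
(\dot t,\,\alpha X+\xi)\longmapsto(\dot tX+(\Pcal_c-1)\xi,\,\alpha),
\qquad\xi\in\ker\vartheta .
\]
By hyperbolicity its inverse is bounded independently of the closed geodesic $c$. The
first two derivatives of $\varphi_t$ are $\Ocal(e^{CT})$. Hence, for a fixed large $C'$
and small $\epsilon$, the map $\Psi$ is injective on the ball of radius $e^{-C'T}$ about
$(\ell,z_0)$, with uniformly Lipschitz inverse. In this ball the support of the integrand
has volume $\Ocal(\rho^d)$.

Decreasing $c_0$, we have $\epsilon^{1/4}=o(e^{-C'T_\epsilon})$. The whole support is then
covered by $\Ocal(e^{C''T})$ such balls. Since $|J|\lesssim\rho^{-d}$, this proves (a).

Finally fix $T$ and let $\epsilon\to0$. There are finitely many closed geodesics of length
at most $T+1$, and $(\Phi,U)$ converges to the deterministic pair in $C^2$, uniformly on
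$\Omega$. Use a partition of unity and the maps $\Psi$ as coordinates. The integral of the
mollifier over the first $d$ coordinates tends to one. The Jacobian gives the factor
$|\det(1-\Pcal_c)|^{-1}$, and the trace tends to $\tr\hol(c)$. The remaining integral is
along the primitive orbit, which has length $\ell(c)/m(c)$. This is the computation behind
Guillemin's trace formula \cite{Gu}, and it proves (b).
\end{proof}

\end{document}
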